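\documentclass[reqno]{amsart}

\usepackage[british]{babel}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}{\textbf}
\newcommand{\To}{\Longrightarrow}
\newcommand{\del}{\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Arr}{\mathsf{Arr}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Semi-abelian homology as a satellite]{Semi-abelian homology as a satellite:\\ A direct proof}
\author{Claude}
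\date{Autonomous unpublished manuscript}


\begin{abstract}
Goedecke and Van der Linden proved that, in a semi-abelian category with enough projectives, the homology given by the higher Hopf formulae is a pointwise satellite of higher centralisation. We give a short proof which starts from the construction of the centralisation functors and treats all degrees at once. The invariance of the Hopf formulae and the existence of connecting maps are established on the way.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\A$ be a semi-abelian category with enough projectives and $I\colon\A\to\B$ the reflector onto a Birkhoff subcategory. In~\cite{GVdL}, Goedecke and Van der Linden show that the homology of an object $A$ can be recovered, without choosing a presentation, from the centralisations $I_nf$ of $n$-fold extensions:
\[
H_{n+1}(A,I)=\lim_{(f,g)\in(A\downarrow\cod^n)}K^n[I_nf].
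\]
More precisely, their main theorem \cite[Theorem~3.10]{GVdL} states that for all $k\geq0$ and $n\geq1$ the functor $H_{n+1}(-,I_k)$, equipped with a composite of $n$ connecting maps, is a pointwise satellite of $I_{k+n}$ in the sense of Janelidze~\cite{Janelidze}. We give a direct proof of this theorem, in the same generality.

\subsection{The proof via the Everaert sequence}

The original argument rests on two theorems of Everaert: the invariance of the higher Hopf formulae~\cite{EverHopf} and the long exact homology sequence~\cite{EverThesis}. An analysis of this sequence exhibits $H_{n+1}(-,I_k)$ as a satellite of $H_n(-,I_{k+1})$. A composition theorem for pointwise Kan extensions then allows $n$ such steps to be joined \cite[Propositions~3.7 and~3.9]{GVdL}.

\subsection{Galois groups and limits of presentations}

Everaert, Goedecke and Van der Linden~\cite{EGoVdL-Kan} later described the fundamental group of categorical Galois theory as a Kan extension, which corresponds to the case $n=1$. Duckerts-Antoine~\cite{Duckerts} treats all degrees, by means of a tower of Galois structures and their Galois groups. Both papers work in settings wider than ours. Related limit formulae, over categories of free presentations, appear in~\cite{Emmanouil-Mikhailov,Ivanov-Mikhailov}.

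\subsection{A direct approach}

An $n$-fold presentation $p$ of $A$ maps to every object of $(A\downarrow\cod^n)$. So the limit is the part of $K^n[I_np]$ on which any two parallel morphisms out of $p$ agree. One particular pair of morphisms cuts out exactly the Hopf formula. Any other pair can be joined by $n$ moves, each of which fixes a face of the cube $p$, and no such move affects the Hopf formula.

This uses no Galois theory, no diagram lemmas and no composition of Kan extensions. From the literature we take the construction of $I_n$ and elementary facts about extensions. We construct connecting maps ourselves; the Everaert sequence appears only in Remark~\ref{Remark-Everaert}, to confirm that the theorem also applies to the maps named in its original statement.

Most of the ingredients have a history. The particular pair of morphisms comes from \cite[Propositions~3.7 and~5.5]{GVdL}. The symmetry of centralisation, and its use in reducing invariance to dimension one, are due to Everaert~\cite{EverHopf}; Proposition~\ref{Proposition-Invariance} is a form of his invariance theorem in which the target is an arbitrary extension. The one-dimensional case belongs to the theory of Baer invariants~\cite{Froehlich,EverVdL}, and the formula for split extensions in Lemma~\ref{Lemma-Bracket} is also known~\cite{EGVdL,Duckerts}. Our contribution is to derive these facts in a few lines each from a single recursion, and to reach the theorem from them in one step.

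\subsection{Structure of the text}

Section~\ref{Section-Preliminaries} fixes the notation and proves two lemmas, one on lifting and one on centralisation. Section~\ref{Section-Satellites} contains the invariance argument and the main result, Theorem~\ref{Theorem-Satellite}.

\section{Preliminaries}\label{Section-Preliminaries}

\subsection{Semi-abelian categories}

Throughout, $\A$, $\B$ and $I$ are as in the introduction, and $JX$ denotes the kernel of the unit $X\to IX$. Projectivity of objects of $\A$ refers to regular epimorphisms. We use generalised elements: for a subobject $Y\leq X$ and a morphism $x$ with codomain $X$, the notation $x\in Y$ means that $x$ factors through $Y$. By protomodularity, \emph{the kernel and any section of a split epimorphism are jointly epimorphic} \cite[Section~3.1]{Borceux-Bourn}.

\subsection{Cubes and extensions}

Put $\ul m=\{1,\dots,m\}$. An \defn{$m$-cube} $f$ consists of objects $f_S$ of $\A$ for $S\subseteq\ul m$ and compatible arrows $f_S\to f_T$ for $T\subseteq S$. The $m$-cubes form the category $\Arr^m\A$, in which finite limits are computed vertex by vertex. We call $f_\top=f_{\ul m}$ the \defn{top} of $f$, and write $K_i\leq f_\top$ for the kernel of $f_\top\to f_{\ul m\setminus\{i\}}$.

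In each \defn{direction} $i\in\ul m$, the cube $f$ is a morphism
\[
f^i\colon\dom_if\to\cod_if
\]
from the face $\{S\mid i\in S\}$ to the face $\{S\mid i\notin S\}$. We denote its kernel pair by $\pi_1,\pi_2\colon R_if\rightrightarrows\dom_if$. These three cubes keep the labels of their remaining directions. For the last direction we omit the index, and write $\ker f$ or $K[f]$ for the kernel. Thus $\cod^nf$ is the restriction of $f$ to the subsets of $\ul{m-n}$. The $m$-cube with top $X$ and all other vertices zero is $\iota^mX$, so that $\ker\iota^{m+1}X=\iota^mX$. For a cube $B$, we write $!_B$ for the cube $B\to0$.

A cube $f$ is an \defn{$m$-extension} when
\begin{equation}\label{Equation-Extension}
f_S\to\lim_{T\subsetneq S}f_T\quad\text{is a regular epimorphism for every }S\neq\varnothing.
\end{equation}
By \cite[Proposition~1.16]{EGoVdL-Resolutions} this is equivalent to the recursive definition used in~\cite{EGVdL,GVdL}. The $m$-extensions form a full subcategory $\Ext^m\A$ of $\Arr^m\A$. Faces, kernels and kernel pairs of extensions are extensions \cite[Section~3]{EGVdL}; this holds in every direction, as \eqref{Equation-Extension} is symmetric. Also $\iota^mX$ is an extension, and so is $!_B$ whenever $B$ is.

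\subsection{Projective presentations}

An \defn{$n$-presentation} of a $k$-extension $A$ is a $(k+n)$-extension $p$ such that $\cod^np=A$ and $p_S$ is projective for all $S\not\subseteq\ul k$. To build one, add these vertices in order of increasing size, each time choosing a regular epimorphism from a projective object $p_S$ to $\lim_{T\subsetneq S}p_T$.

\begin{lemma}\label{Lemma-Lifting}
Let $f$ be an $m$-extension and $e$ an $m$-cube. Let $\D$ be a non-empty family of subsets of $\ul m$, closed under taking subsets, such that $e_S$ is projective for all $S\notin\D$. Then every morphism $e|_{\D}\to f|_{\D}$ extends to a morphism $e\to f$.

In particular, an $(m-1)$-cube with projective vertices is projective with respect to $f^i$. Hence $f^i$ is a split epimorphism if the vertices of $f$ are projective.
\end{lemma}
\begin{proof}
Take a minimal $S\notin\D$. The given components induce $e_S\to\lim_{T\subsetneq S}f_T$, which lifts to $f_S$ by~\eqref{Equation-Extension}. Add $S$ to $\D$ and repeat. For the second statement, let $e^i$ be the identity of the given cube and $\D=\{S\mid i\notin S\}$.
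\end{proof}

In~\cite{GVdL}, the faces $\dom\cod^jp$ of a presentation $(0\leq j<n)$ are asked to be projective with respect to higher extensions. The two definitions agree. One implication is the lemma; for the other, such a face is a retract of the domain of any of its $1$-presentations.

\subsection{The centralisation functors}

For any cube $f$ we define a subobject $[f]\leq f_\top$ by recursion. A $0$-cube is an object $X$, and $[X]=JX$. In higher dimensions, $[Rf]$ is a subobject of $f_\top\times f_\top$, and $[f]$ is its inverse image along $(0,1)\colon f_\top\to f_\top\times f_\top$:
\begin{equation}\label{Equation-Bracket}
x\in[f]\quad\Longleftrightarrow\quad(0,x)\in[Rf].
\end{equation}
By induction, every morphism of cubes $e\to f$ carries $[e]$ into $[f]$.

If $f$ is an $m$-extension, then $[f]$ is normal in $f_\top$, and the \defn{centralisation} $I_mf$ is the $m$-extension obtained from $f$ by replacing its top with $f_\top/[f]$. This is the construction of \cite[Section~4]{EGVdL} and \cite[Section~2]{EverHopf}, where $[f]$ is described as the kernel of $\pi_1\colon[Rf]\to[\dom f]$, embedded by means of~$\pi_2$.

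\begin{lemma}\label{Lemma-Bracket}
Let $f$ be an $m$-cube and $i$ any of its directions.
\begin{enumerate}
\item $x\in[f]$ if and only if $(0,x)\in[R_if]$.
\item $[f]\leq[\dom_if]\cap K_i$, with equality if $f^i$ is a split epimorphism.
\item If $f$ is an extension and $a,b\colon e\to\dom_if$ satisfy $f^ia=f^ib$, then $a$ and $b$ induce the same morphism $[e]\to f_\top/[f]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We use induction on $m$; for $i=m$ this is~\eqref{Equation-Bracket}. If $i<m$, then \eqref{Equation-Bracket} and the induction hypothesis give
\begin{align*}
x\in[f]\quad&\Longleftrightarrow\quad((0,0),(0,x))\in[R_iR_mf],\\
(0,x)\in[R_if]\quad&\Longleftrightarrow\quad((0,0),(0,x))\in[R_mR_if].
\end{align*}
Kernel pairs commute: exchanging the two middle coordinates is an isomorphism $R_iR_mf\cong R_mR_if$. It fixes $((0,0),(0,x))$, so the conditions are equivalent.

(2) If $(0,x)\in[R_if]$, then $x\in K_i$, and applying $\pi_2$ gives $x\in[\dom_if]$. Conversely, if $s$ is a section of $f^i$, then $(sf^i,1)\colon\dom_if\to R_if$ sends any $x\in[\dom_if]\cap K_i$ to $(0,x)$, which therefore lies in $[R_if]$.

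(3) The pair $(a,b)$ factors through $R_if$, so we may assume that it is $(\pi_1,\pi_2)$. Now $\pi_1\colon[R_if]\to[\dom_if]$ is split by the diagonal, and by (1) its kernel is $(0,1)\colon[f]\to[R_if]$. The two morphisms $[R_if]\rightrightarrows f_\top/[f]$ agree on the diagonal and vanish on this kernel. By protomodularity they are equal.
\end{proof}

\subsection{The Hopf formula}

For $m\geq1$ and an $m$-extension $f\colon B\to C$, put
\[
\Delta f=\frac{[B]\cap K_m}{[f]}\leq\frac{f_\top}{[f]}.
\]
This is functorial in $f$. Lemma~\ref{Lemma-Bracket}(2) gives $[\,!_B]=[B]$, so that $(1_B,!_C)\colon f\to{!_B}$ induces a morphism
\[
\gamma_f=\ker I_m(1_B,!_C)\colon K[I_mf]\to I_{m-1}B.
\]
It is a restriction of the quotient map $\dom I_mf\to I_{m-1}B$, which is $f_\top/[f]\to f_\top/[B]$ at the top and the identity elsewhere. Hence
\begin{equation}\label{Equation-Gamma}
K[\gamma_f]=\iota^{m-1}\Delta f.
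\end{equation}
The \defn{trivialisation} $T_mf$ is the projection $C\times_{I_{m-1}C}I_{m-1}B\to C$, so $K[\gamma_f]$ is also the kernel of the comparison $\dom I_mf\to\dom T_mf$. The \defn{Hopf formula}, which defines homology in~\cite{GVdL}, thus reads
\[
H_{n+1}(A,I_k)=K^{n+1}[I_{k+n}p\to T_{k+n}p]=\iota^k\Delta p,
\]
where $n\geq1$ and $p$ is an $n$-presentation of the $k$-extension $A$. One also puts $H_1(-,I_k)=I_k$. We do not assume that the formula is independent of $p$.

\section{Homology as a satellite}\label{Section-Satellites}

We first prove that $\Delta$ cannot distinguish between two liftings of the same morphism. This yields the homology functors and the connecting maps, after which the universal property is immediate. Throughout, $k\geq0$, $n\geq1$ and $m=k+n$.

\subsection{Changing one direction at a time}

\begin{proposition}\label{Proposition-Invariance}
Let $p$ be an $n$-presentation of a $k$-extension $A$ and let $f$ be an $m$-extension. Every $g\colon A\to\cod^nf$ lifts to a morphism $u\colon p\to f$ with $\cod^nu=g$, and $\Delta u$ depends only on $g$.
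\end{proposition}
\begin{proof}
Liftings exist by Lemma~\ref{Lemma-Lifting}. Let $u$ and $v$ be two of them. We must show that they induce the same morphism from $N=[\dom_mp]\cap K_m$ to $f_\top/[f]$.

First, $N\leq[\dom_ip]$ whenever $k<i\leq m$. This is clear for $i=m$. Otherwise, the extension $\dom_ip$ has projective vertices, so it splits in direction $m$. Lemma~\ref{Lemma-Bracket}(2), applied to $\dom_mp$ and then to $\dom_ip$, gives
\[
N\leq[\dom_i\dom_mp]\cap K_m=[\dom_ip].
\]

Next we construct morphisms $u=u_k,u_{k+1},\dots,u_m\colon p\to f$ such that $u_i$ agrees with $v$ on the subsets of $\ul i$; in particular $u_m=v$. Given $u_{i-1}$, prescribe $u_i$ to be
\[
v\ \text{ on }\{S\mid S\subseteq\ul i\}\qquad\text{and}\qquad u_{i-1}\ \text{ on }\{S\mid i\notin S\}.
\]
Both families are closed under subsets, and they meet in the subsets of $\ul{i-1}$, where $u_{i-1}$ and $v$ agree. So Lemma~\ref{Lemma-Lifting} extends this prescription to all of $p$.

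Since $\cod_iu_{i-1}=\cod_iu_i$, Lemma~\ref{Lemma-Bracket}(3) applies to $\dom_iu_{i-1}$ and $\dom_iu_i$. It shows that $u_{i-1}$ and $u_i$ induce the same morphism $[\dom_ip]\to f_\top/[f]$, hence the same morphism on $N$. Therefore so do $u$ and $v$.
\end{proof}

Choose an $n$-presentation $p_A$ of each $k$-extension $A$. By the proposition, lifting morphisms makes $A\mapsto\iota^k\Delta p_A$ into a functor
\[
H_{n+1}(-,I_k)\colon\Ext^k\A\to\Ext^k\A.
\]
Moreover, if $u$ is a lifting of $1_A$ between two $n$-presentations of $A$, then $\Delta u$ is invertible: any lifting in the opposite direction induces its inverse.

\subsection{Connecting maps}

\begin{definition}\label{Definition-Connecting}
A \defn{system of connecting maps} consists of natural transformations
\[
\delta^{n+1}\colon H_{n+1}(-,I_k)\circ\cod\To\ker\circ H_n(-,I_{k+1})\qquad(k\geq0,\ n\geq1)
\]
such that, for every $1$-presentation $q$, the component $\delta^2_q$ is a kernel of $\gamma_q$ and $\delta^{n+1}_q$ is invertible for $n\geq2$.
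\end{definition}

\begin{lemma}\label{Lemma-Connecting}
There exists a system of connecting maps.
\end{lemma}
\begin{proof}
Let $h$ be a $(k+1)$-extension with codomain $A$, and $p_h$ its chosen $(n-1)$-presentation; for $n=1$ put $p_h=h$. Then $\iota^k\Delta p_h$ equals $K[H_n(h,I_{k+1})]$ if $n\geq2$, while for $n=1$ it is the subobject $K[\gamma_h]$ of $K[H_1(h,I_{k+1})]$, by~\eqref{Equation-Gamma}. Lift $1_A$ to $u\colon p_A\to p_h$, and let $\delta^{n+1}_h$ be $\iota^k\Delta u$, followed by the inclusion if $n=1$.

Given a morphism $h\to h'$, the two paths round its naturality square are induced by liftings $p_A\to p_{h'}$ of the same morphism $A\to\cod h'$. They are equal by Proposition~\ref{Proposition-Invariance}. Finally, if $h$ is a $1$-presentation, then $p_h$ is an $n$-presentation of $A$, so $\Delta u$ is invertible.
\end{proof}

\begin{remark}\label{Remark-Everaert}
The connecting maps in the statement of \cite[Theorem~3.10]{GVdL} are those of the Everaert sequence \cite[Theorem~2.4.2]{EverThesis}, and they too form such a system. Indeed, they are natural in $h\colon B\to A$ and fit into exact sequences
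\[
H_{n+1}(B,I_k)\to H_{n+1}(A,I_k)\xrightarrow{\ \delta^{n+1}_h\ }K[H_n(h,I_{k+1})]\to H_n(B,I_k),
\]
whose last arrow is $\gamma_h$ when $n=1$. If $h$ is a $1$-presentation, then the constant cubes on $B$ are presentations of $B$, so its homology vanishes in degrees at least $2$. Exactness then reduces to the condition of Definition~\ref{Definition-Connecting}.
\end{remark}

\subsection{The satellite theorem}

Write $D=\ker^n\circ I_m\colon\Ext^m\A\to\Ext^k\A$. The objects of $(A\downarrow\cod^n)$ are the pairs $(f,g)$ of an $m$-extension $f$ and a morphism $g\colon A\to\cod^nf$. A functor $H$ with a natural transformation $\del\colon H\circ\cod^n\To D$ is a \defn{pointwise left satellite} of $I_m$, relative to $\cod^n$ and $\ker^n$, when for each $k$-extension $A$ the morphisms
\[
\del_f\circ Hg\colon HA\to Df
\]
form a limit cone over $(A\downarrow\cod^n)$. Then $(H,\del)$ is the right Kan extension of $D$ along $\cod^n$ \cite[Theorem~X.3.1]{MacLane}.

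\begin{theorem}\label{Theorem-Satellite}
Let $I$ be the reflector of a semi-abelian category $\A$ with enough projectives onto a Birkhoff subcategory, and let $k\geq0$ and $n\geq1$. For any system of connecting maps, in particular for Everaert's, the functor $H_{n+1}(-,I_k)$ with
\[
\del^{n+1}=\ker^{n-1}\delta^2\circ\cdots\circ\ker\delta^n\circ\delta^{n+1}
\]
is the pointwise left satellite of $I_{k+n}$.
\[
\xymatrix@C=6em{\Ext^{k+n}\A \ar[r]^-{I_{k+n}} \ar[d]_-{\cod^n} & \Ext^{k+n}\A \ar[d]^-{\ker^n}\\
\Ext^k\A \ar[r]_-{H_{n+1}(-,I_k)} \ar@{}[ru]|-{\overset{\del^{n+1}}{\To}} & \Ext^k\A}
\]
In particular, $H_{n+1}(A,I)=\lim_{(f,g)\in(A\downarrow\cod^n)}K^n[I_nf]$ for every object $A$ of $\A$.
\end{theorem}
\begin{proof}
Write $H=H_{n+1}(-,I_k)$ and $\del=\del^{n+1}$. Let $p\colon B\to C$ be an $n$-presentation of a $k$-extension $A$. Each of $p,\cod p,\dots,\cod^{n-1}p$ is a $1$-presentation of its codomain, so in
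\[
\del_p=\ker^{n-1}\delta^2_p\circ\ker^{n-2}\delta^3_{\cod p}\circ\cdots\circ\delta^{n+1}_{\cod^{n-1}p}
\]
all factors but the leftmost are invertible. As kernels commute with kernels, $\del_p$ is a kernel of $\ker^{n-1}\gamma_p=D(1_B,!_C)$.

Let $(L,\lambda)$ be any cone. Since $\cod^n{!_B}=0$, both $(1_B,!_C)$ and the zero morphism $p\to{!_B}$ are morphisms $(p,1_A)\to(!_B,0)$ in $(A\downarrow\cod^n)$. Hence
\[
D(1_B,!_C)\circ\lambda_{(p,1_A)}=\lambda_{(!_B,0)}=D0\circ\lambda_{(p,1_A)}=0,
\]
and $\lambda_{(p,1_A)}=\del_p\circ l$ for a unique $l\colon L\to HA$. Given any $(f,g)$, lift $g$ to $u\colon p\to f$. Then
\[
\lambda_{(f,g)}=Du\circ\lambda_{(p,1_A)}=Du\circ\del_p\circ l=\del_f\circ Hg\circ l.
\]
So $l$ is the unique morphism of cones.
\end{proof}

The one-step version \cite[Proposition~3.7]{GVdL} comes from the same argument.

\begin{corollary}
For any system of connecting maps, $(H_{n+1}(-,I_k),\delta^{n+1})$ is the pointwise right Kan extension of $\ker\circ H_n(-,I_{k+1})$ along $\cod$. In particular, the maps of Lemma~\ref{Lemma-Connecting} coincide with Everaert's up to a natural automorphism of $H_{n+1}(-,I_k)$.
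\end{corollary}
\begin{proof}
For $n=1$ this is the theorem. For $n\geq2$, take a $1$-presentation $q$ of $A$. As $\delta^{n+1}_q$ is invertible, the leg of any cone at $(q,1_A)$ factors uniquely through it, and the last display of the preceding proof applies with $q$ in place of $p$.
\end{proof}

\begin{remark}
The two morphisms $p\rightrightarrows{!_B}$ cannot in general be replaced by endomorphisms of $p$ over $A$. This was asserted in \cite[Theorem~5.6]{GVdL}, and Van der Linden has since pointed out the error~\cite{VdL-Comments}. For an example, let $\A=\B$ be the category of $\Z/4$-modules and $p\colon\Z/4\to\Z/2$ the quotient map. Then $\Delta p=0$, but the endomorphisms $\pm1$ of $p$ both fix $K[I_1p]\cong\Z/2$.
\end{remark}

\end{document}
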